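\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\gen}{gen}

\title{Effective Classification and Sharper Enumeration of Dope Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dope matrix of a degree-$n$ complex polynomial at an $m$-tuple $\Lambda$ records which derivatives vanish at which entries of $\Lambda$. Bisain classified these matrices for algebraically independent $\Lambda$. We show that the classification holds as soon as, among any three entries of $\Lambda$, the largest distance is at least $5(n+1)^2$ times the smallest. The order $n^2$ is optimal. We also determine the total number of $m\times(n+1)$ dope matrices up to a constant factor for each fixed $m$, and show that it is $\frac1n\binom{mn}{n}m^{\Theta(m)}$ for all sufficiently large $m\le\frac{n^2+n}{2}$. For $m\ge\frac{n^2+n}{2}$, we find an asymptotic formula for its logarithm.
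\end{abstract}

\section{Introduction}

Given a polynomial $P\in\CC[x]$ of degree $n\ge1$ and a tuple $\Lambda=(\lambda_1,\ldots,\lambda_m)$ of distinct complex numbers, the \emph{dope matrix} $D_P(\Lambda)$ is the $\{0,1\}$-matrix, with rows $i\in[m]$ and columns $j\in[0,n]$, that has a one exactly where $P^{(j)}(\lambda_i)=0$. These matrices were introduced by Alon, Kravitz, and O'Bryant \cite{AKO}, following work of Nathanson \cite{Nat}. We write $\D_n(\Lambda)$ for the set of matrices obtained as $P$ varies, and $\D_n^m$ for the set obtained when $\Lambda$ varies as well.

Call a matrix \emph{safe} if, for each $k\in[0,n]$, its last $k+1$ columns contain at most $k$ ones. For $m\le 2$, the set $\D_n(\Lambda)$ always consists of the safe matrices \cite{Nat,AKO}. Bisain \cite[Theorem 1.1]{Bis} proved the same for every $m$ when the entries of $\Lambda$ are algebraically independent, and so the set of safe matrices is denoted by $\D_n^{\gen(m)}$. This is closely related to the classical fact that a Birkhoff interpolation problem satisfying P\'olya's condition is uniquely solvable for almost all nodes (see \cite{Fer} and \cite[Chapter 4]{LJR}). Garc\'ia-Marco, Koiran, and Pecatte \cite{GKP} proved a version of that fact for random nodes.

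In Section 2, we replace algebraic independence by a condition on distances. Call $\Lambda$ \emph{$K$-lacunary} if, for any three of its entries, the largest of the three pairwise distances is at least $K$ times the smallest.

\begin{theorem}\label{thm:class}
Let $m$ and $n$ be positive integers.
\begin{enumerate}
\item[(a)] If the $m$-tuple $\Lambda$ is $5(n+1)^2$-lacunary, then $\D_n(\Lambda)$ is exactly the set of safe matrices.
\item[(b)] If $m,n\ge3$, then there is an $(n^2/8)$-lacunary $m$-tuple $\Lambda$ for which $\D_n(\Lambda)$ contains a matrix that is not safe.
\end{enumerate}
\end{theorem}

The tuples in (a) include a nonempty open set, and hence some algebraically independent tuples. Any two algebraically independent tuples are related by an automorphism of $\CC$, so (a) implies Bisain's classification. It also gives examples that are far from algebraically independent.

\begin{corollary}\label{cor:explicit}
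Let $q_1,\ldots,q_m$ be distinct polynomials with coefficients in $\{0,1\}$, and let $\Lambda=(q_1(\tau),\ldots,q_m(\tau))$. If $|\tau|\ge6(n+1)^2$, or if $\tau$ is transcendental, then $\D_n(\Lambda)=\D_n^{\gen(m)}$.
\end{corollary}

For instance, $(1,\pi,\ldots,\pi^{m-1})$ works for every $n$. For a given $n$, there is an explicit tuple of nonnegative integers below $(6(n+1)^2)^{\lceil\log_2m\rceil}$ that works.

Sections 3 and 4 concern the size of $\D_n^m$, which is the subject of \cite[Problem 16]{AKO}. Put $N=\frac{n^2+n}{2}$. For $1<m\le N$ and $n\to\infty$, Bisain \cite[Theorem 1.3]{Bis} showed that
\begin{equation}\label{eq:bisain}
(1+o(1))\log\left(n^m\binom{mn}{n}\right)\le\log|\D_n^m|\le(1+o(1))\log\left(n^{2m}\binom{mn}{n}\right),
\end{equation}
and conjectured that the lower bound is sharp \cite[Conjecture 5.1]{Bis}. The explicit upper bound proved there is $\binom{mn}{n}((N+1)^m+n)$. For fixed $m\ge3$, this exceeds the lower bound $|\D_n^{\gen(m)}|=\Theta\big(\frac1n\binom{mn}{n}\big)$ by a factor of order $n^{2m+1}$. In Section 3, we show that the true ratio is bounded independently of $n$, and we find how it grows with $m$.

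\begin{theorem}\label{thm:small}
There are absolute constants $C$ and $m_0$ such that:
\begin{enumerate}
\item[(a)] for all $m\ge3$ and $n\ge1$, we have $|\D_n^m|\le m^{Cm}\,|\D_n^{\gen(m)}|$;
\item[(b)] for $m_0\le m\le N$, we have $|\D_n^m|\ge m^{m/11}\,|\D_n^{\gen(m)}|$.
\end{enumerate}
\end{theorem}

Thus, for every fixed $m\ge3$,
\[|\D_n^m|=\Theta_m\left(n^{-3/2}\left(\frac{m^m}{(m-1)^{m-1}}\right)^n\right),\]
and uniformly for $m_0\le m\le N$,
\[\log|\D_n^m|=\log\left(\frac1n\binom{mn}{n}\right)+\Theta(m\log m).\]
The gain is in the range $m=o(n)$, where the error terms in \eqref{eq:bisain} hide the second summand. For $m=\Omega(n)$, the constants in \eqref{eq:bisain} are better than ours.

In Section 4, we turn to $m\ge N$. Here the asymptotic value of $\log|\D_n^m|$ as $n\to\infty$ was known when $\log m=\omega(\log n)$ \cite[Theorem 1.4]{Bis}. An elementary argument covers the whole range.

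\begin{theorem}\label{thm:large}
For all $m\ge N$,
\[e^{-N^2/m}\,\frac{m^N}{1!\,2!\cdots n!}\le|\D_n^m|\le e^{N^2/m}\,\frac{m^N}{1!\,2!\cdots n!}.\]
In particular, $\log|\D_n^m|=N\log(m/n)+O(N)$.
\end{theorem}

It follows that Bisain's conjecture holds when $m\sim N$. We do not settle the conjecture in general: it remains open when $m=\Omega(n)$ and $m\le(1-\Omega(1))N$.

\subsection{Preliminaries and Notation}

Implied constants are absolute unless a subscript says otherwise. We index columns from the right, and say that column $j$ has \emph{level} $n-j$. A matrix is identified with its \emph{pattern}, the set of positions $(i,k)\in[m]\times[0,n]$ such that row $i$ has a one at level $k$. If $A$ is a pattern or a set of levels, $h_A(k)$ denotes the number of its elements of level at most $k$. So $A$ is safe when $h_A(k)\le k$ for all $k\in[0,n]$. As in \cite{Bis}, it is \emph{almost-safe} when $h_A(k)\le k+1$ for all $k\in[0,n]$.

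We use the duality between interpolation and shifted powers (see \cite{GK}). Let $V_k$ be the space of polynomials in $t$ of degree at most $k$, let $\partial=d/dt$, and put
\[v_k(z)=\frac{(t+z)^k}{k!}.\]
Polynomials $P$ of degree at most $n$ correspond bijectively to linear forms $\phi$ on $V_n$ through $\phi(v_k(0))=P^{(n-k)}(0)$. By Taylor's formula, $\phi(v_k(z))=P^{(n-k)}(z)$ for all $z$. For a position $e=(i,k)$, write $v_e=v_k(\lambda_i)$. Then
\begin{equation}\label{eq:dual}
M\in\D_n(\Lambda)\iff M=\{e:\phi(v_e)=0\}\text{ for some $\phi$ with }\phi(1)\ne0.
\end{equation}
The words \emph{independent}, \emph{rank}, \emph{span} and \emph{basis}, applied to a pattern $M$, refer to the family $(v_e)_{e\in M}$. The \emph{nullity} of $M$ is its size minus its rank.

Suppose $m\ge3$. Let $g_n$ be the number of safe patterns for degree $n$, with $g_0=1$, and let $g_{n,x}$ be the number of those with $n-x$ elements. By \cite[Theorem 1.2]{Bis}, $g_{n,x}=\frac{x+1}{n+1}\binom{(n+1)m}{n-x}$. Comparing consecutive binomial coefficients gives
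\begin{equation}\label{eq:gnx}
g_{n,x}\le(x+1)(m-1)^{-x}g_{n,0},
\end{equation}
so $g_{n,0}\le g_n\le4g_{n,0}$. Let $\beta=m^m/(m-1)^{m-1}$, which lies between $2m$ and $3m$. Stirling's formula gives $\binom{qm}{q}=\Theta(\beta^qq^{-1/2})$ for $q\ge1$. Since $g_{n,0}=\frac{1}{(n+1)(m-1)+1}\binom{(n+1)m}{n+1}$, we obtain
\begin{equation}\label{eq:gn}
g_n=\Theta\big(\beta^n(n+1)^{-3/2}\big)\qquad(m\ge3,\ n\ge0).
\end{equation}

Like the lower bounds in \cite{Bis}, ours use a polynomial whose derivatives share no roots.

\begin{lemma}\label{lem:simple}
For each $r\ge1$, there is a polynomial $Q$ of degree $r$ such that $QQ'\cdots Q^{(r-1)}$ has $\frac{r^2+r}{2}$ distinct real roots.
\end{lemma}

\begin{proof}
Take $Q$ monic with algebraically independent real roots. By Rolle's theorem, each derivative has simple real roots. For $i<j<r$, the resultant of $Q^{(i)}$ and $Q^{(j)}$ is a rational polynomial in the non-leading coefficients of $Q$, which are algebraically independent. It is not the zero polynomial, because changing the coefficient of $x^i$ adds an arbitrary constant to $Q^{(i)}$ and does not affect $Q^{(j)}$.
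\end{proof}

\section{Lacunary Dope Matrices}

This section proves Theorem \ref{thm:class} and Corollary \ref{cor:explicit}. Bisain's proof merges two rows by letting one node tend to another. In Birkhoff interpolation, this is the coalescence method of Ferguson, Karlin--Karon and Lorentz--Zeller (see \cite[Chapter 3]{LJR}). We merge rows in the same way, but we take no limit. Instead, we bound every term of the relevant expansion against the leading one.

\subsection{Reduction to the Key Lemma}

\begin{lemma}\label{lem:key}
If $\Lambda$ is $5(n+1)^2$-lacunary, then every almost-safe pattern is independent.
\end{lemma}

Theorem \ref{thm:class}(a) follows from this and the next observation.

\begin{lemma}\label{lem:reduce}
Let $\Lambda$ be any tuple of distinct complex numbers.
\begin{enumerate}
\item[(a)] If $M$ is safe and $M\cup\{e\}$ is independent for every $e\notin M$, then $M\in\D_n(\Lambda)$.
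\item[(b)] If every almost-safe pattern is independent, then $\D_n(\Lambda)$ is the set of safe patterns.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), no $v_e$ with $e\notin M$ lies in the span of $M$. A general linear form vanishing on this span is therefore nonzero at all these $v_e$. One of them is the constant $1$, since $M$ has no element of level $0$. Now use \eqref{eq:dual}.

In (b), every safe pattern lies in $\D_n(\Lambda)$ by (a). If $M$ is not safe, take the least $k$ with $h_M(k)\ge k+1$. The $k+1$ lowest elements of $M$ form an almost-safe pattern, and hence a basis of $V_k$. So $1$ lies in the span of $M$, and $M\notin\D_n(\Lambda)$.
\end{proof}

\subsection{Demonstration of Proof Technique}

Take $n=2$, $\Lambda=(0,r,z)$ and $M=\{(1,2),(2,2),(3,1)\}$. Writing $v_k$ for $v_k(0)$, the exterior product of the first two rows is
\[v_2(0)\wedge v_2(r)=-r\left(v_1\wedge v_2+\frac r2\,v_0\wedge v_2\right).\]
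The leading term corresponds to a single row with ones at levels $1$ and $2$. The other term has been lowered by one level and carries one extra power of $r$. Multiplying by $v_1(z)=v_1+zv_0$ gives $-r(z-\frac r2)\,v_0\wedge v_1\wedge v_2$, which is nonzero once $|z|>|r|/2$.

In general, we will show that for a cluster of diameter $\Delta$, each lowering contributes a factor of at most $2\Delta$. When two clusters at distance $d$ are merged, the terms with $j$ lowerings then have total relative size $(O(n^2\Delta/d))^j$, so the leading term dominates.

\subsection{Lowering Sets of Levels}

For $S,U\subseteq[0,n]$ of the same size $p$, write $S\preceq U$ if $h_S\le h_U$ pointwise, and in that case put $|U/S|=\sum_{k=0}^n(h_U(k)-h_S(k))$. Identify $S=\{s_1<\cdots<s_p\}$ with the Young diagram whose $i$th row has $n-p+i-s_i$ boxes. Then $\preceq$ is inclusion of diagrams, and $|U/S|$ is the number of boxes in the skew diagram $U/S$. In particular,
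\[|U/S|\le p(n+1-p)\le L:=(n+1)^2/4.\]
Adding a box means lowering one element by $1$ to a vacant level. Let $f(S,U)\ge1$ be the number of ways to pass from $S$ to $U$ by such moves, that is, the number of standard tableaux of shape $U/S$. Put $T(S,U)=f(S,U)/|U/S|!$.

Let $v_S(z)=v_{s_1}(z)\wedge\cdots\wedge v_{s_p}(z)$. For fixed $z$, these vectors form a basis of $\bigwedge^pV_n$. We have $\partial v_k(z)=v_{k-1}(z)$ for $k\geq1$, and $v_k(z+r)=\exp(r\partial)v_k(z)$. Letting $\partial$ act on exterior products by the Leibniz rule, we get
\begin{equation}\label{eq:translate}
v_S(z+r)=\sum_{U\succeq S}r^{|U/S|}\,T(S,U)\,v_U(z).
\end{equation}

\begin{lemma}\label{lem:T}
Suppose $S\preceq U$.
\begin{enumerate}
\item[(a)] If $U\preceq U'$, then $T(S,U')\le T(S,U)$.
\item[(b)] If $0<\eps<1/L$, then each of the sums
\[\sum_{S\preceq R\preceq U}\eps^{|R/S|}\,T(R,U)\qquad\text{and}\qquad\sum_{S\preceq R\preceq U}\eps^{|U/R|}\,T(S,R)\]
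is at most $T(S,U)/(1-\eps L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $T(S,U)$ is the probability that a uniformly random ordering of the boxes of $U/S$ is standard. A standard ordering of $U'/S$ restricts to a standard ordering of $U/S$, which proves (a).

For (b), let $q=|U/S|$ and fix $j\in[0,q]$. Summing over the $R$ with $|R/S|=j$, we have $\sum f(R,U)\le\sum f(S,R)f(R,U)=f(S,U)$. Hence
\[\sum T(R,U)\le\frac{q!}{(q-j)!}\,T(S,U)\le L^j\,T(S,U).\]
Multiply by $\eps^j$ and sum over $j$. The second sum is treated in the same way.
\end{proof}

Next we recall the single row into which a pattern coalesces.

\begin{lemma}\label{lem:coalesce}
To each almost-safe pattern $A$ one can assign a set $\overline A\subseteq[0,n]$ of size $|A|$ such that:
\begin{enumerate}
\item[(a)] a set $S\subseteq[0,n]$ of size $|A|$ satisfies $h_S\ge h_A$ if and only if $S\succeq\overline A$;
\item[(b)] if $A$ is the disjoint union of $A_1$ and $A_2$, then $\overline{A_1}\subseteq\overline A$ and $\overline A\setminus\overline{A_1}\succeq\overline{A_2}$.
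\end{enumerate}
\end{lemma}

\begin{proof}
For $-1\le k\le n$, let $H_A(k)=\max_{k\le l\le n}(h_A(l)-(l-k))$. Then $H_A\ge h_A$ and $H_A(n)=|A|$. Also $H_A(-1)=0$, since $A$ is almost-safe. From
\[H_A(k-1)=\max\big(H_A(k)-1,\ h_A(k-1)\big)\]
we see that $H_A(k)-H_A(k-1)\in\{0,1\}$. So $H_A=h_{\overline A}$ for a set $\overline A$. Every set $S$ satisfies $h_S(k)\ge h_S(l)-(l-k)$ for $l\ge k$, which gives (a).

The recursion also shows that $k\in\overline A$ if and only if $h_A(l)-h_A(k-1)\ge l-k+1$ for some $l\ge k$. This condition is preserved when $A$ grows, so $\overline{A_1}\subseteq\overline A$. Finally, if the maxima defining $H_{A_1}(k)$ and $H_{A_2}(k)$ occur at $l_1$ and $l_2$, then taking $l=\max(l_1,l_2)$ shows that $H_A(k)\ge H_{A_1}(k)+H_{A_2}(k)$. This is the rest of (b).
\end{proof}

\subsection{Combining Clusters}

Lemma \ref{lem:key} follows from the case $I=[m]$ of the next statement.

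\begin{proposition}\label{prop:cluster}
Let $\Lambda$ be $5(n+1)^2$-lacunary, let $I\subseteq[m]$ be nonempty, and let $A\subseteq I\times[0,n]$ be almost-safe. Let $\Delta$ be the diameter of $\{\lambda_i:i\in I\}$, and let $z$ be any point of this set. Write
\[\bigwedge_{e\in A}v_e=\sum_Sc(S)\,v_S(z),\]
with the factors in any order. Then $c(\overline A)\ne0$, we have $c(S)=0$ unless $S\succeq\overline A$, and
\[|c(S)|\le(2\Delta)^{|S/\overline A|}\,|c(\overline A)|\qquad\text{for all }S\succ\overline A.\]
\end{proposition}

\begin{proof}
We induct on $|I|$. If $|I|=1$, the product is $\pm v_{\overline A}(z)$. Suppose $|I|\ge2$, and put
\[K=5(n+1)^2=20L,\qquad\eps=\frac{2}{K-1},\qquad\theta=\frac1{1-\eps L}.\]
As $L\ge1$, we have $\eps\le\eps L\le\frac2{19}$, and so $\theta^2\le(19/17)^2<5/4$.

\medskip\noindent\emph{Splitting the cluster.}
Choose nodes $x,y$ of the cluster at distance $\Delta$. By lacunarity, each node of the cluster is within $\Delta/K$ of exactly one of them. This gives a partition $I=I_1\cup I_2$, where $I_1$ indexes the nodes near $x$. Two nodes near $x$ form with $y$ a triple whose smallest distance is at most $\Delta/K$, and this must be the distance between those two nodes. The same holds near $y$, so both parts have diameter at most $\Delta/K$. By symmetry, assume that $z$ is near $x$, and put $r=y-z$. Then $(K-1)\Delta/K\le|r|\le\Delta$, so twice the diameter of either part is at most $\eps|r|$.

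Let $A_i$ be the part of $A$ in the rows $I_i$. Put $S_i=\overline{A_i}$ and $U=\overline A\setminus S_1$, so that $U\succeq S_2$ by Lemma \ref{lem:coalesce}(b). By induction, the exterior products of $A_1$ and $A_2$ are nonzero multiples of
\[\sum_{R_1\succeq S_1}c_1(R_1)\,v_{R_1}(z)\qquad\text{and}\qquad\sum_{R_2\succeq S_2}c_2(R_2)\,v_{R_2}(z+r),\]
where $c_i(S_i)=1$ and $|c_i(R_i)|\le(\eps|r|)^{|R_i/S_i|}$. By \eqref{eq:translate}, after dividing all the $c(S)$ by one nonzero constant, we have
\begin{equation}\label{eq:expand}
c(S)=\sum_{\substack{R_1\subseteq S,\ R_1\succeq S_1\\U':=S\setminus R_1}}\ \sum_{S_2\preceq R_2\preceq U'}\pm\,c_1(R_1)\,c_2(R_2)\,r^{|U'/R_2|}\,T(R_2,U').
\end{equation}
If this sum is nonempty, then $h_S\ge h_{S_1}+h_{S_2}\ge h_A$, and hence $S\succeq\overline A$.

\medskip\noindent\emph{Bounding the terms.}
Fix $S\succeq\overline A$, let $\delta=|S/\overline A|$, and let $\Sigma(S)$ be the sum of the absolute values of the terms in \eqref{eq:expand}. In every term, $|R_1/S_1|+|R_2/S_2|+|U'/R_2|=\delta+|U/S_2|$. Summing over $R_2$ with Lemma \ref{lem:T}(b) gives
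\[\Sigma(S)\le\theta\,|r|^{\delta+|U/S_2|}\sum_{R_1}\eps^{|R_1/S_1|}\,T(S_2,U'),\]
where only those $R_1$ with $U'\succeq S_2$ occur.

Consider the nonnegative functions $\alpha=h_S-h_{\overline A}$ and $\gamma=h_{R_1}-h_{S_1}$, so that $h_{U'}=h_U+\alpha-\gamma$. The function $\min(h_U,h_{U'})$ has increments in $\{0,1\}$, so it equals $h_R$ for a set $R$ with $S_2\preceq R\preceq U$. Since $R\preceq U'$, Lemma \ref{lem:T}(a) gives $T(S_2,U')\le T(S_2,R)$. With $\eta=\min(\alpha,\gamma)$, we have
\[\gamma=(h_U-h_R)+\eta.\]
So the pair $(R,\eta)$ determines $R_1$, and $|R_1/S_1|=|U/R|+\sum_k\eta(k)$. Using $0\le\eta\le\alpha$, the identity $\sum_k\alpha(k)=\delta$, and Lemma \ref{lem:T}(b), we find
\begin{align*}
\sum_{R_1}\eps^{|R_1/S_1|}\,T(S_2,U')&\le\prod_{k=0}^n\big(1+\eps+\cdots+\eps^{\alpha(k)}\big)\sum_{S_2\preceq R\preceq U}\eps^{|U/R|}\,T(S_2,R)\\
&\le(1+\eps)^\delta\,\theta\,T(S_2,U).
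\end{align*}
Writing $G=|r|^{|U/S_2|}\,T(S_2,U)>0$, we conclude that
\[\Sigma(S)\le\tfrac54\big((1+\eps)|r|\big)^\delta G.\]

\medskip\noindent\emph{The leading term.}
For $S=\overline A$, the term of \eqref{eq:expand} with $R_1=S_1$ and $R_2=S_2$ has absolute value $G$. The absolute values of the other terms therefore add up to at most $G/4$, and $|c(\overline A)|\ge\frac34G>0$. For $\delta\ge1$, it follows that
\[\frac{|c(S)|}{|c(\overline A)|}\le\frac53\left(\frac{21}{19}\,|r|\right)^\delta\le(2\Delta)^\delta.\qedhere\]
\end{proof}

\subsection{Explicit Tuples and Sharpness}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Suppose $b=|\tau|\ge6(n+1)^2$. If $p$ is the highest degree in which two of the polynomials differ, their values at $\tau$ are more than $b^p-\frac{b^p}{b-1}=(b-2)\frac{b^p}{b-1}$ apart. In particular, the entries of $\Lambda$ are distinct. Given three of the polynomials, let $p$ be the highest degree in which they do not all agree. Two of them agree in degree $p$, and their values are less than $\frac{b^p}{b-1}$ apart. Thus $\Lambda$ is $(b-2)$-lacunary, and Theorem \ref{thm:class}(a) applies.

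For each almost-safe pattern, the maximal minors of the matrix of vectors $v_e$ are rational polynomials in $\tau$. By Lemma \ref{lem:key}, one of them is nonzero at $6(n+1)^2$, and hence at every transcendental number. Now apply Lemma \ref{lem:reduce}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(b)]
Let $a=\lfloor n/2\rfloor$, $b=\lceil n/2\rceil$ and $P=x^a(1-x)^b$. By Rolle's theorem, all roots of
\[\frac{P^{(a)}(x)}{a!}=\sum_{l=0}^b(-1)^l\binom bl\binom{a+l}{l}x^l\]
lie in $(0,1]$. Their reciprocals $y_1,\ldots,y_b$ satisfy $\sum y_i=b(a+1)$ and $\sum_{i<j}y_iy_j=\binom b2\binom{a+2}2$. Hence
\[\max_iy_i\ge\frac{\sum y_i^2}{\sum y_i}=b(a+1)-\frac{(b-1)(a+2)}2\ge\frac{b(a+1)}2\ge\frac{n^2}8.\]
So $P^{(a)}$ has a root $\tau$ with $0<\tau\le8/n^2<1$. The triple $(0,\tau,1)$ is $(n^2/8)$-lacunary, and the dope matrix of $P$ at this triple has at least $a+b+1=n+1$ ones. For $m>3$, append further nodes one at a time, each sufficiently far from the earlier ones.
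\end{proof}

\section{$\D_n^m$ for Small $m$}

We now prove Theorem \ref{thm:small}. Throughout this section, $m\ge3$.

\subsection{Upper Bound}

A dope matrix is determined by $\Lambda$ and a basis, an observation used in the proof of \cite[Theorem 6]{AKO}. We will show that a matrix with many dependent entries has many bases, while a given basis belongs to few matrices as $\Lambda$ varies. Both effects are measured by powers of the level at which the dependences occur, so we compare them scale by scale.

The first ingredient says that linear relations at high levels are long. Such bounds, and their proof by Wronskians, are known \cite{KKPS,GKP}. We prove the form that we need.

\begin{lemma}\label{lem:girth}
Let $K$ be a positive integer. If a linear relation among the $v_e$ involves a position of level greater than $K^2$, then it involves more than $K$ positions of level greater than $K$.
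\end{lemma}

\begin{proof}
Apply $\partial^{K+1}$. This leaves a relation among the terms of level greater than $K$, one of which now has degree at least $K^2-K$. Pass to a minimal dependent subfamily containing that term. We obtain $f_1+\cdots+f_s=0$, where $f_l$ is a nonzero multiple of $(t+\mu_l)^{k_l}$, the pairs $(\mu_l,k_l)$ are distinct, and $k_s\ge K^2-K$. The $\mu_l$ are not all equal, since polynomials of distinct degrees are independent.

The Wronskians of the subfamilies of size $s-1$ all equal one nonzero polynomial $W$, up to sign. Omitting $f_s$ shows that $\deg W\le\sum_{l<s}k_l$. For each $\mu$, omitting a term with $\mu_l\ne\mu$ shows that $W$ vanishes at $-\mu$ to order at least $\sum_{l:\mu_l=\mu}(k_l-s+2)$. Adding these orders gives $\deg W\ge\sum_{l\le s}k_l-s(s-2)$. Thus $s(s-2)\ge K^2-K$, and $s>K$.
\end{proof}

The second ingredient is a count of zero-patterns in the style of Heintz \cite{Hei} (compare \cite{RBG}), sorted by codimension. We use B\'ezout's inequality in the following form: if $X\subseteq\CC^m$ is an irreducible variety and the polynomial $F$ does not vanish identically on $X$, then the components of $X\cap\{F=0\}$ have dimension $\dim X-1$ and total degree at most $\deg F\cdot\deg X$.

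\begin{lemma}\label{lem:strata}
Let $X\subseteq\CC^m$ be an irreducible variety, and let each of $Z_1,\ldots,Z_E$ be the common zero set of some polynomials of degree at most $D$. Call $Y$ a \emph{stratum} if it is an irreducible component of $X\cap\bigcap_{e\in I}Z_e$ for some $I\subseteq[E]$. Then the strata of dimension $\dim X-d$ have total degree at most $(ED)^d\deg X$.
\end{lemma}

\begin{proof}
Build a tree of irreducible varieties with root $X$. Given a vertex $X'$, choose for each $e$ with $X'\not\subseteq Z_e$ one defining polynomial $F$ of $Z_e$ that does not vanish on $X'$, and make the components of $X'\cap\{F=0\}$ children of $X'$. The vertices at depth $d$ have dimension $\dim X-d$ and total degree at most $(ED)^d\deg X$.

Let $Y$ be a stratum coming from $I$. If $Y$ is properly contained in a vertex $X'$, then $X'\not\subseteq Z_e$ for some $e\in I$, because $Y$ is a component. So $Y$ lies in a child of $X'$. Descending from the root, we find that $Y$ is a vertex.
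\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}(a)]
Let $K_0=(81m)^2$ and $K_{j+1}=K_j^2$. For each $M\in\D_n^m$, fix a tuple $\Lambda$ with $M\in\D_n(\Lambda)$. Ranks and bases are taken at this tuple unless we say otherwise. Let $M_j$ be the part of $M$ of level at most $K_j$. For $j\ge2$, let $s_j$ be the nullity of $M_j$ minus that of $M_{j-1}$.

Let $Y_j\subseteq\CC^m$ be the Zariski closed set of tuples at which the rank of $M_j$ is no larger than at $\Lambda$. Put $X_{-2}=X_{-1}=\CC^m$, and for $j\ge0$ choose an irreducible component $X_j$ of $X_{j-2}\cap Y_j$ that contains $\Lambda$. Define
\[d_j=\dim X_{j-2}-\dim X_j,\qquad\rho_j=d_j+\frac{d_{j-2}}4+\frac{d_{j-4}}{16}+\cdots,\]
where the sum runs over nonnegative indices. The $d_j$ of each parity add up to at most $m$, so $\rho_j\le m$ and $\sum_j\rho_j\le\frac83m$. Note that $K_j^{\rho_j}=K_j^{d_j}K_{j-2}^{d_{j-2}}\cdots$.

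Let $J=J(M)$ be the largest $j\ge2$ with $s_j>80\rho_j$, or $J=1$ if there is no such $j$. Call a basis $B$ of $M_J$ \emph{admissible} if $B\cap M_j$ is a basis of $M_j$ for all $0\le j\le J-2$. To each such $B$ we attach the pattern
\[M'=B\cup(M\setminus M_J).\]
We count the pairs $(M,B)$ with a given value of $J$ in three steps.

\medskip\noindent\emph{Step 1: There are at most $g_{n+u}$ possible patterns $M'$, where $u=214m$.}
The nullity of $M'$ is $\sum_{j>J}s_j\le80\cdot\frac83m\le u$. By \eqref{eq:dual}, the elements of $M'$ of level at most $k$ span a proper subspace of $V_k$, so $h_{M'}(k)\le k+u$. Raising all levels by $u$ therefore turns $M'$ into a safe pattern for degree $n+u$.

\medskip\noindent\emph{Step 2: For fixed $J$ and $M'$, the sum of $K_J^{-5\rho_J}$ over the pairs $(M,B)$ giving $M'$ is at most $2$.}
For $j\in\{J,J-2,\ldots\}$ with $j\ge0$, let $B_j$ be the part of $M'$ of level at most $K_j$. This is a basis of $M_j$, so $|B_j|\le K_j$. For each position $e\notin B_j$ with level in $[1,K_j]$, let $Z_{j,e}$ be the set of tuples at which $B_j\cup\{e\}$ is dependent. These sets depend only on $M'$ and $j$. There are at most $mK_j$ of them, and they are defined by minors of degree at most $K_j(K_j+1)$. The product of these two numbers is at most $K_j^4$.

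The sets $Y_j$ and $\bigcap_{e\in M_j\setminus B_j}Z_{j,e}$ coincide on the Zariski open set where $B_j$ is independent, and this open set contains $\Lambda$. Hence $X_j$ is a stratum of $X_{j-2}$ for the family $(Z_{j,e})_e$. By repeated use of Lemma \ref{lem:strata}, once $d_J,d_{J-2},\ldots$ are given, there are at most $K_J^{4\rho_J}$ possibilities for $X_J$.

Moreover, $X_J$ determines $M$. Indeed, if $e\in M_J\setminus B$, then $X_J\subseteq Y_J\subseteq Z_{J,e}$. If $e\notin M$, then $\Lambda\notin Z_{J,e}$ by \eqref{eq:dual}, so $X_J\not\subseteq Z_{J,e}$. The sum in question is therefore at most
\[\sum_{d_J,d_{J-2},\ldots\ge0}K_J^{-d_J}K_{J-2}^{-d_{J-2}}\cdots\le\prod_{j\ge0}\left(1-\frac1{K_j}\right)^{-1}\le2.\]

\medskip\noindent\emph{Step 3: If $J\ge2$, then $M$ has at least $K_J^{5\rho_J+1/16}$ admissible bases.}
Let $s=\lfloor80\rho_J\rfloor+1$ and $K=K_{J-2}$. Then $s\le s_J$ and $s\le81m\le\sqrt K$. Choose a basis of $M_J$ greedily in order of increasing level. It omits exactly $s_J$ elements of $M_J\setminus M_{J-1}$. Add $s$ of them to form a pattern $B^+$ of nullity $s$.

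Since $B^+\cap M_{J-1}$ is independent, every nontrivial relation on $B^+$ involves a level greater than $K_{J-1}=K^2$. By Lemma \ref{lem:girth}, it involves more than $K$ positions of level greater than $K$, and any one of these can be deleted without changing the span. We can do this $s$ times in succession, and the result is an admissible basis. Each basis arises from at most $s!$ sequences of deletions, so the number of admissible bases is at least
\[(K/s)^s\ge K^{s/2}=K_J^{s/8}\ge K_J^{5\rho_J+1/16}.\]

\medskip
By Steps 1 and 2, for each $J$ the sum of $K_J^{-5\rho_J}$ over all pairs $(M,B)$ is at most $2g_{n+u}$. A matrix with $J\ge2$ contributes at least $K_J^{1/16}$ to this sum by Step 3, and a matrix with $J=1$ contributes at least $K_1^{-5m}$. Hence
\[|\D_n^m|\le2g_{n+u}\Big(K_1^{5m}+\sum_{J\ge2}K_J^{-1/16}\Big).\]
The series is $O(1)$, we have $K_1=(81m)^4$, and $g_{n+u}=O((3m)^ug_n)$ by \eqref{eq:gn}. This gives $|\D_n^m|\le m^{O(m)}g_n$.
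\end{proof}

\subsection{Lower Bound}

We will place about a fifth of the nodes at roots of the derivatives of a polynomial of small degree. This gives many choices for the last few columns. The resulting tuple is not generic, so the main task is to show that it still realizes many safe patterns in the remaining columns. For this we use a theorem of Garc\'ia-Marco and Koiran, which rests on the Atkinson--Sharma theorem in Birkhoff interpolation.

\begin{theorem}[{\cite[Theorem 1]{GK}}]\label{thm:real}
Consider finitely many distinct polynomials $(t+\mu_l)^{k_l}$ with all $\mu_l$ real, and let $n_j$ be the number of them of degree less than $j$. If $n_1\le1$ and $n_j+n_{j-1}\le j$ for all $j$, then they are linearly independent.
\end{theorem}

The inequalities hold, in particular, if $n_j\le(j+1)/2$ for all $j$.

Fix $a$ with $1\le a\le m/5$. For a pattern $M$, let $A$ be its part in the first $a$ rows, and let $\sigma(k)=k-h_M(k)$. Call $M$ \emph{balanced} if it is safe and
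\[h_A(l)-h_A(k)\le\sigma(k)+\frac{l-k}2\qquad\text{for all }0\le k<l\le n.\]

\begin{proposition}\label{prop:balanced}
Let $\lambda_1,\ldots,\lambda_a$ be distinct real numbers, and let $\lambda_{a+1},\ldots,\lambda_m$ be algebraically independent over $\QQ(\lambda_1,\ldots,\lambda_a)$. Then every balanced pattern is independent and lies in $\D_n(\Lambda)$.
\end{proposition}

\begin{proof}
Let $M^+$ be a balanced pattern with one position added. By Lemma \ref{lem:reduce}(a), it suffices to show that $M^+$ is independent. Let $A^+$ be its part in the first $a$ rows, and put $\nu_k=k+1-h_{M^+}(k)\ge0$ for $-1\le k\le n$. Then
\begin{equation}\label{eq:plus}
h_{A^+}(l)-h_{A^+}(k)\le\nu_k+\frac{l-k+1}2\qquad\text{for all }-1\le k<l\le n.
\end{equation}
For $k\ge0$, this holds because the new position adds at most $1$ to $h_A(l)-h_A(k)+h_M(k)$. For $k=-1$, it follows from $h_A(l)\le l/2$, which is the balance condition at $k=0$.

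Let $W$ be the span of $A^+$, and fix $k\in[-1,n]$. Apply $\partial^{k+1}$ to the vectors of $A^+$ of level greater than $k$, and discard the $\nu_k$ lowest ones, or all of them if there are fewer. By \eqref{eq:plus}, at most $(j+1)/2$ of the remaining polynomials have degree less than $j$. In particular, at most one is constant, so no two are proportional. They are independent by Theorem \ref{thm:real}, and so
\[\dim\partial^{k+1}W\ge|A^+|-h_{A^+}(k)-\nu_k.\]
For $k=-1$, this says that $A^+$ is independent. For $k\ge0$, it gives $\dim(W\cap V_k)\le h_{A^+}(k)+\nu_k$.

Let $S$ be the set of degrees of nonzero elements of $W$. Then $W$ has a basis $(w_s)_{s\in S}$ in which $w_s$ has leading term $t^s/s!$, and $h_S(k)=\dim(W\cap V_k)$. Replacing the first $a$ rows of $M^+$ by the single row $S$ therefore gives an almost-safe pattern. By Lemma \ref{lem:key}, that pattern is independent at some tuple $(0,\mu_{a+1},\ldots,\mu_m)$.

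The substitution $t\mapsto t/\eps$ sends $v_k(\mu_i/\eps)$ to $\eps^{-k}v_k(\mu_i)$, and it sends $w_s$ to $\eps^{-s}$ times a polynomial that tends to $v_s(0)$ as $\eps\to0$. So for small $\eps\ne0$, the pattern $M^+$ is independent at $(\lambda_1,\ldots,\lambda_a,\mu_{a+1}/\eps,\ldots,\mu_m/\eps)$. One of its maximal minors is thus a nonzero polynomial over $\QQ(\lambda_1,\ldots,\lambda_a)$ in the last $m-a$ nodes, and it cannot vanish at $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:manybalanced}
There is an absolute constant $w\ge1$ such that, for $m\ge6$, $1\le a\le m/5$ and $n\ge0$, there are at least $g_n/2$ balanced patterns for degree $n+w$.
\end{proposition}

\begin{proof}
Let $M$ be a uniformly random safe pattern for degree $n$. Suppose that
\begin{equation}\label{eq:good}
h_A(l)-h_A(k)\le\sigma(k)+\frac{l-k+w}2\qquad\text{for all }0\le k<l\le n.
\end{equation}
Then raising all levels by $w$ gives a balanced pattern. Indeed, the conditions at $k\ge w$ follow because $\sigma$ has increased by $w$, and those at $k<w$ follow from the case $k=0$ of \eqref{eq:good}. It remains to show that \eqref{eq:good} fails with probability at most $1/2$.

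Condition on the column sums. The columns are then independent uniformly random subsets of $[m]$ of prescribed sizes. If a column has $s$ ones, of which $\xi$ lie in the first $a$ rows, then
\[\mathbb E\,9^\xi=\sum_j8^j\,\mathbb E\binom\xi j\le\sum_j8^j\binom sj5^{-j}=(13/5)^s.\]
If $\sigma(k)=x$ and $l=k+d$, then the levels in $(k,l]$ contain at most $x+d$ ones, because $M$ is safe. By Markov's inequality, \eqref{eq:good} fails at $(k,l)$ with conditional probability at most
\[(13/5)^{x+d}\,9^{-x-(d+w)/2}=(13/45)^x(13/15)^d\,3^{-w}.\]

Next, at most $g_{k,x}\,g_{n-k+x}$ safe patterns have $\sigma(k)=x$. To see this, note that the part above level $k$ is safe after its levels are lowered by $k-x$. For $m\ge6$, we have $\beta/(m-1)=(\frac m{m-1})^m\le3$. Hence \eqref{eq:gnx} and \eqref{eq:gn} give
\[\sum_{k=0}^n\Pr[\sigma(k)=x]=O\left((x+1)3^x\sum_{k=0}^n\frac{(n+1)^{3/2}}{(k+1)^{3/2}(n-k+1)^{3/2}}\right)=O\big((x+1)3^x\big).\]
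The probability that \eqref{eq:good} fails is therefore
\[O\Big(3^{-w}\sum_{x\ge0}\sum_{d\ge1}(x+1)(13/15)^{x+d}\Big)=O(3^{-w}),\]
which is at most $1/2$ for a large enough integer $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}(b)]
Let $r$ be the largest integer with $a:=\frac{r^2+r}2\le m/5$, and put $n'=n-r-1$. Since $r\le\sqrt{2m/5}$ and $n\ge\sqrt{2m}-1$, we have $n'\ge w$ when $m$ is large. Take $Q$ of degree $r$ as in Lemma \ref{lem:simple}. Let $\lambda_1,\ldots,\lambda_a$ be the roots of $QQ'\cdots Q^{(r-1)}$ in any order, and choose the other nodes as in Proposition \ref{prop:balanced}. As the order varies, the number of different matrices $D_Q(\Lambda)$ is
\[\frac{a!}{1!\,2!\cdots r!}\ge\left(\frac{a}{er}\right)^a=m^{(1/10-o(1))m},\]
where $o(1)$ tends to $0$ as $m\to\infty$ and does not depend on $n$.

Fix an order, and let $M$ be a balanced matrix for degree $n'$. We claim that the block matrix $[\,M\mid D_Q(\Lambda)\,]$ lies in $\D_n(\Lambda)$. Choose $P_1$ with $P_1^{(n'+1)}=Q$. By Proposition \ref{prop:balanced}, $M$ is independent. So after adding to $P_1$ a polynomial of degree at most $n'$, we may assume that $P_1^{(j)}(\lambda_i)=0$ whenever $M$ has a one in row $i$ and column $j$. The same proposition gives $P_2$ of degree $n'$ with $D_{P_2}(\Lambda)=M$. For all but finitely many $c$, the polynomial $P_1+cP_2$ has the required dope matrix.

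By Proposition \ref{prop:manybalanced} and \eqref{eq:gn}, the number of choices for $M$ is at least
\[\tfrac12\,g_{n'-w}=\Omega\big(\beta^{-r-1-w}g_n\big)\ge m^{-O(\sqrt m)}g_n.\]
Hence $|\D_n^m|\ge m^{(1/10-o(1))m}g_n$, which proves the theorem.
\end{proof}

\section{$\D_n^m$ for Large $m$}

The lower bound in Theorem \ref{thm:large} comes from the construction in \cite[Section 4]{Bis}. Bounding each column separately gives a matching upper bound.

\begin{proof}[Proof of Theorem \ref{thm:large}]
The column of level $k$ records roots of a polynomial of degree $k$, so it has at most $k$ ones. The number of such columns is at most
\[\binom{m+k}k\le\frac{(m+k)^k}{k!}\le\frac{m^k}{k!}\,e^{k^2/m}.\]
Multiplying over $k\in[n]$ and using $\sum k^2\le N^2$ gives the upper bound.

For the lower bound, take $Q$ of degree $n$ as in Lemma \ref{lem:simple}. Assign the $N$ roots of $QQ'\cdots Q^{(n-1)}$ to any $N$ of the rows, and give the other rows other nodes. This produces $\frac{m!}{(m-N)!\,1!\cdots n!}$ different matrices. With the convention $0\log0=0$, we have
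\[\log\frac{m!}{(m-N)!\,m^N}\ge\int_0^N\log\left(1-\frac xm\right)dx=-N-(m-N)\log\left(1-\frac Nm\right)\ge-\frac{N^2}m.\]
The last assertion follows from $\log(1!\,2!\cdots n!)=N\log n+O(N)$.
\end{proof}

\begin{corollary}
For $m\le N$, we have $\log|\D_n^m|\le N\log n+O(N)$. If also $n\to\infty$ and $m\sim N$, then $\log|\D_n^m|\sim\log\big(n^m\binom{mn}n\big)$.
\end{corollary}

\begin{proof}
Appending zero rows shows that $|\D_n^m|\le|\D_n^N|$, so the first claim follows from Theorem \ref{thm:large}. When $m\sim N$, this matches the lower bound in \eqref{eq:bisain}.
\end{proof}

\section{Future Work}

Theorem \ref{thm:small} bounds the ratio $|\D_n^m|/|\D_n^{\gen(m)}|$, but does not show that it converges. We have not tried to optimize the constants in that theorem.

\begin{question}
For fixed $m\ge3$, does this ratio have a limit as $n\to\infty$? If so, is the limit $m^{(1+o(1))m}$?
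\end{question}

The remaining range of Bisain's conjecture contains a problem about a single polynomial. Let $R(n)$ be the largest number of distinct nonzero rows in a dope matrix of degree $n$, so that $n\le R(n)\le N$. Permuting these rows gives $|\D_n^{R(n)}|\ge R(n)!$, so the conjecture implies $R(n)=n^{1+o(1)}$.

This cannot be proved just by showing that common roots of derivatives are scarce. For $P=(x+1)^{n+1}-x^{n+1}$ and a root of unity $\zeta\ne1$, we have $P^{(j)}\big(\frac1{\zeta-1}\big)=0$ exactly when $\zeta^{n+1-j}=1$. Thus $\Omega(n^2)$ points are roots of at least two derivatives, although they give at most $n$ different rows.

\begin{question}
Is $R(n)=O(n^{2-c})$ for some $c>0$?
\end{question}

\end{document}
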